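\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The critical fractional boundary Hardy inequality]{A short proof of the critical fractional boundary Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the fractional boundary Hardy inequalities of Adimurthi, Roy and Sahu in the critical cases $sp=1$ and $sp=d$, and of the optimality of the logarithmic weight. One pointwise estimate compares the values of a function at heights $t$ and $2t$ above the boundary, and the resulting differences are summed by Hardy's inequality for series or by a geometric series. For integrability exponents $\tau>p$ the argument gives larger weights than the original theorem. We also show that two assertions in the original statement are false, and we prove corrected versions of both.
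\end{abstract}

\maketitle

\section{Introduction}

The oldest of the inequalities named after G.~H.~Hardy concerns series: if $p>1$ and $a_k\geq 0$, then
\begin{equation}\label{hardy}
\sum_{k=0}^{\infty}\left(\frac{a_0+\dots+a_k}{k+1}\right)^p\leq\left(\frac{p}{p-1}\right)^p\sum_{k=0}^{\infty}a_k^p
\end{equation}
(see \cite[Theorem 326]{HLP}). This article is about one of its nonlocal descendants. Let $\Omega\subset\R^d$ be open, let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and let $p>1$ and $s\in(0,1)$. The space $W^{s,p}(\Omega)$ consists of the real functions $u$ with $\|u\|<\infty$, where
\begin{equation*}
\|u\|^p:=\int_\Omega|u|^p\,dx+[u]_\Omega^p,\qquad [u]_\Omega^p:=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{d+sp}}\,dx\,dy,
\end{equation*}
and $W^{s,p}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in it. For $sp<d$ we put $p^*_s=dp/(d-sp)$.

\smallskip

B.~Dyda \cite{Dyda} proved that $\int_\Omega|u|^p\delta^{-sp}\,dx\leq C[u]_\Omega^p$ for $u\in C_c^\infty(\Omega)$ on bounded Lipschitz domains if $sp>1$, above Lipschitz graphs if $sp\neq1$, and on exterior Lipschitz domains if $sp\neq1,d$. For a point singularity, H.-M.~Nguyen and M.~Squassina \cite{NS} treated the critical exponent by inserting a logarithm into the weight. Adimurthi, P.~Jana and P.~Roy \cite{AJR} adapted their method to an interval with $sp=1$. For smooth domains, including a discussion of the exceptional value $s=1/p$, see also H.~Triebel \cite{Triebel}.

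\smallskip

Adimurthi, P.~Roy and V.~Sahu \cite{ARS} studied the inequality
\begin{equation}\label{main}
\left(\int_E\frac{|u(x)|^\tau}{\delta^\alpha(x)\ln^\beta\rho(x)}\,dx\right)^{1/\tau}\leq C\|u\|,\qquad C=C(d,p,s,\tau,\Omega,R),
\end{equation}
in the following three critical settings, where $R>0$.
\begin{itemize}
\item[(A1)] $sp=1$, and $\Omega$ is a bounded Lipschitz domain on which $\delta<R$. Here $E=\Omega$ and $\rho=2R/\delta$.
\item[(A2)] $sp=1$, $d>1$, and $\Omega=\{x_d>\gamma(x')\}$ with $\gamma:\R^{d-1}\to\R$ Lipschitz. Here $E=\{0<x_d-\gamma(x')<R\}$ and $\rho=2R/\delta$.
\item[(A3)] $sp=d>1$, and $\Omega$ is the exterior of a bounded Lipschitz domain, with $\R^d\setminus\Omega\subset B_R(0)$. Here $E=\Omega$ and $\rho=\max\{2R/\delta,2\delta/R\}$.
\end{itemize}
In each setting, $\rho\geq2$ on $E$.

\begin{defn}
The weight in \eqref{main} is \emph{optimal} if \eqref{main} fails, already for $u\in C_c^\infty(E)$, whenever the integrand is multiplied by $f(\delta(x))$, where $f\geq0$ is a Borel function and $f(t)\to\infty$ as $t\to0$.
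\end{defn}

\begin{thm}[Adimurthi, Roy and Sahu {\cite[Theorem 2]{ARS}}]\label{thmARS}
Inequality \eqref{main} holds for all $u\in W_0^{s,p}(\Omega)$ that vanish outside $E$, with the following parameters.
\begin{equation*}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{\rm setting}&\tau&\alpha&\beta\\ \hline
\mathrm{(A1)},\ d=1&\tau\geq p&1&\tau\\
\mathrm{(A1)},\mathrm{(A2)},\ d>1&\tau=p&1&p\\
\mathrm{(A1)},\mathrm{(A2)},\ d>1&p<\tau\leq p+\frac1d&d+(1-d)\frac\tau p&\tau-1\\
\mathrm{(A1)},\mathrm{(A2)},\ d>1&p+\frac1d<\tau\leq p_s^*&d+(1-d)\frac\tau p&dp+(1-d)\tau\\
\mathrm{(A1)}&0<\tau<p&1&p\\
\mathrm{(A3)}&\tau=p&d&p
\end{array}
\end{equation*}
In {\rm(A1)} one has $W_0^{s,p}(\Omega)=W^{s,p}(\Omega)$. In {\rm(A1)} and {\rm(A2)} the weight is optimal for $\tau=p$.
\end{thm}

The statement in \cite{ARS} contains two more assertions. They are omitted above because they are false; see Remark \ref{false}. Our proof yields the following stronger form of Theorem \ref{thmARS}, which also corrects those two assertions.

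\begin{thm}\label{thmmain}
Inequality \eqref{main} holds in each of the following cases.
\begin{itemize}
\item[\rm(a)] Setting {\rm(A1)} or {\rm(A2)}, with $\tau=p$ if $d>1$ and $\tau\geq p$ if $d=1$; $u\in W^{s,p}(\Omega)$; $\alpha=1$ and $\beta=b:=1+\tau-\tau/p$. This weight is optimal.
\item[\rm(b)] Setting {\rm(A1)} or {\rm(A2)}, with $d>1$ and $p<\tau\leq p_s^*$; $u\in W^{s,p}(\Omega)$; $\alpha=d+(1-d)\tau/p$ and $\beta=0$.
\item[\rm(c)] Setting {\rm(A3)}, with $\tau=p$; $u\in W_0^{s,p}(\Omega)$; $\alpha=d$ and $\beta=0$.
\item[\rm(d)] Setting {\rm(A1)} or {\rm(A2)}, with $0<\tau<p$; $u\in W^{s,p}(\Omega)$; $\alpha=1$ and $\beta=p$. In {\rm(A2)} we require that $u(x)=0$ for $x'$ outside a set $F\subset\R^{d-1}$ of finite measure, and $C$ also depends on $|F|$.
\end{itemize}
\end{thm}

\begin{remark}\label{false}
The first omitted assertion is that $\beta=\tau$ is optimal for $d=1$ and $\tau>p$. By part (a), the unbounded factor $f(t)=\ln^{\tau/p-1}(2R/t)$ is admissible there, and the optimal exponent is $b<\tau$. (The argument in \cite[Lemma 5.4]{ARS} uses the same $f$ for several choices of the exponents, one of which is $\tau=p$. That no such common $f$ exists is contained in Theorem \ref{thmARS}.) The second omitted assertion is case (A2)(d) of \cite{ARS}, which is our part (d) in the setting (A2) with a constant independent of $F$. The Appendix gives a counterexample.
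\end{remark}

The proof in \cite{ARS} divides a half-space into dyadic cubes, applies a scaled Sobolev--Poincar\'e inequality to pairs of cubes, and solves a weighted recursion for the averages. It then passes to Lipschitz domains by flattening and a partition of unity. For (A3) it uses a second recursion on annuli together with Dyda's theorem.

We need none of these steps. A pointwise inequality, valid directly on $\Omega$, bounds the difference between the values of $u$ at heights $t$ and $2t$ above a boundary point. This gives the single estimate \eqref{key}, and it remains to add up the differences. Apart from standard facts on integration and mollifiers, the only result used without proof is \eqref{hardy}.

\smallskip

The closest earlier argument is that of M.~Kijaczko and V.~Sahu \cite{KS}, who treat $\tau=p$ for a point singularity and for the half-space, with explicit weights and sharp constants. Their Lemma 2.2 applies \eqref{hardy} to the values of a function of one variable along a geometric progression, and we use the same device. Combining it with the pointwise inequality makes it work near a Lipschitz boundary, with no cutoff and no reduction of the seminorm to one dimension. The dyadic layers themselves appear in \cite{NS,AJR,ARS}.

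Our two preliminary lemmas are known. Lemma \ref{pointwise} is a fractional form of the inequality of P.~Haj\l asz \cite{Hajlasz} (see also \cite{HIT}), and the proof of Lemma \ref{sobolev} adapts an argument attributed to H.~Brezis (see \cite[Chapter 15]{Ponce}). Exponents such as $b$ are familiar for point singularities \cite{MOW}. Inequalities with pure power weights, as in part (b), were obtained on half-spaces and unbounded John domains in \cite{DLV} by other methods.

\smallskip

Section \ref{prelim} fixes the notation and proves the two preliminary lemmas. Section \ref{column} contains the estimates near the boundary, and Section \ref{proofs} deduces the inequalities of both theorems. Section \ref{opt} proves optimality and the identity $W_0^{s,p}(\Omega)=W^{s,p}(\Omega)$ from one family of test functions.

\section{Notation and Preliminaries}\label{prelim}

From now on $\Omega$ is as in (A1), (A2) or (A3). The letters $c,C$ denote positive constants that do not depend on $u$ or on the indices $k,n,N$. The mean of $u$ over a set $B$ is written $(u)_B$.

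\begin{defn}
A \emph{column} is a subset of $\Omega$ which, in some Cartesian coordinates, has the form
\begin{equation*}
\Gamma=\{(x',\gamma(x')+t):\ x'\in Q,\ 0<t<h\},
\end{equation*}
where $Q\subset\R^{d-1}$ is open and nonempty, $\gamma$ is Lipschitz, $0<h\leq R$, and $c_0t\leq\delta\leq t$ on $\Gamma$ for some $c_0>0$. For $d=1$, the set $Q$ is a point of mass one and $\Gamma=(0,h)$.
\end{defn}

If $\gamma$ has Lipschitz constant $M$, then $x_d-\gamma(x')$ is $(1+M)$-Lipschitz and vanishes on the graph of $\gamma$. Thus a point at height $t$ above the graph is at distance between $t/(1+M)$ and $t$ from it. Consequently, in (A2) the set $E$ is a column. In (A1) and (A3), every point of the compact set $\partial\Omega$ has a neighbourhood that meets $\Omega$ in a column. So in all cases
\begin{equation}\label{cover}
E\text{ is covered by finitely many columns and a set on which }\delta\geq c.
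\end{equation}
Moreover, each point of $\Omega$ is the vertex of a cone of fixed size contained in $\Omega$, so that
\begin{equation}\label{density}
|\Omega\cap B_r(x)|\geq cr^d\qquad\text{for }x\in\Omega,\ 0<r\leq1.
\end{equation}

Given $u\in W^{s,p}(\Omega)$, fix a finite Borel representative and define $G:\Omega\to[0,\infty]$ by
\begin{equation*}
G(x)^p:=|u(x)|^p+\int_\Omega\frac{|u(x)-u(z)|^p}{|x-z|^{d+sp}}\,dz,\qquad\text{so that}\qquad\int_\Omega G^p\,dx=\|u\|^p.
\end{equation*}
The first lemma shows that $G$ controls the increments of $u$.

\begin{lemma}\label{pointwise}
For all distinct $x,y\in\Omega$, we have $|u(x)-u(y)|\leq C|x-y|^s\,(G(x)+G(y))$.
\end{lemma}

\begin{proof}
If $x,y\in\Omega$, $|x-y|\leq r\leq1$ and $B=\Omega\cap B_r(x)$, then Jensen's inequality and \eqref{density} give
\begin{equation}\label{average}
|u(y)-(u)_B|^p\leq\frac1{|B|}\int_B|u(y)-u(z)|^p\,dz\leq\frac{(2r)^{d+sp}}{cr^d}\,G(y)^p=Cr^{sp}G(y)^p.
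\end{equation}
This includes the case $y=x$. If $0<|x-y|\leq1$, take $r=|x-y|$ and compare both $u(x)$ and $u(y)$ with $(u)_B$. If $|x-y|>1$, use $|u|\leq G$.
\end{proof}

Estimate \eqref{average} also gives the fractional Sobolev inequality. The proof uses only \eqref{density}, so it applies to every bounded interval as well.

\begin{lemma}\label{sobolev}
If $p\leq q<\infty$ and $\sigma:=d/p-d/q\leq s$, then $\|u\|_{L^q(\Omega)}\leq C\|u\|$.
\end{lemma}

\begin{proof}
Replacing $u$ by $\min\{|u|,m\}$ and letting $m\to\infty$ afterwards, we may assume that $0<\Lambda:=\|u\|_{L^q(\Omega)}<\infty$. For every $r>0$,
\begin{equation*}
|u(x)|\leq C\big(r^\sigma G(x)+r^{-d/q}\Lambda\big).
\end{equation*}
For $r\leq1$ this follows from \eqref{average} and H\"older's inequality, and for $r>1$ from $|u|\leq G$. Choosing $r^{d/p}=\Lambda/G(x)$ where $0<G(x)<\infty$, we get $|u|^q\leq CG^p\Lambda^{q-p}$ almost everywhere. Integration gives $\Lambda^p\leq C\|u\|^p$.
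\end{proof}

When $sp=1$, the lemma covers all finite $q\geq p$ if $d=1$, and $p\leq q\leq p_s^*$ if $d>1$.

\section{The case of a column}\label{column}

Fix a column $\Gamma$. Put $A=Q\times(h/2,h)$ and let $\|\cdot\|_q$ be the norm of $L^q(A)$. For a function $v$ on $\Gamma$ and $k\geq0$, define $v_k$ on $A$ by
\begin{equation*}
v_k(x',t):=v(x',\gamma(x')+2^{-k}t).
\end{equation*}
By Fubini's theorem,
\begin{equation}\label{layers}
\int_\Gamma|v|^q\,dx=\sum_{k\geq0}2^{-k}\|v_k\|_q^q.
\end{equation}
Since $c2^{-k}\leq\delta_k\leq2^{-k}R$, it follows that, for $\alpha,\beta\geq0$,
\begin{equation}\label{discrete}
\int_\Gamma\frac{|u|^\tau}{\delta^\alpha\ln^\beta(2R/\delta)}\,dx\leq C\sum_{k\geq0}\frac{2^{k(\alpha-1)}}{(k+1)^\beta}\,\|u_k\|_\tau^\tau.
\end{equation}

Let $u\in W^{s,p}(\Omega)$ and $D_k:=u_k-u_{k-1}$, with $u_{-1}:=0$. Then $|D_0|\leq G_0$, and Lemma \ref{pointwise} gives $|D_k|\leq C2^{-ks}(G_k+G_{k-1})$ for $k\geq1$. Hence, by \eqref{layers},
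\begin{equation}\label{key}
\sum_{k\geq0}2^{k(sp-1)}\|D_k\|_p^p\leq C\sum_{k\geq0}2^{-k}\|G_k\|_p^p\leq C\|u\|^p.
\end{equation}

It remains to recover $u_k$ from the differences. For $\alpha=1$ this is done by \eqref{hardy}, which produces the logarithm.

\begin{lemma}\label{loglemma}
Let $sp=1$, with $\tau=p$ if $d>1$ and $\tau\geq p$ if $d=1$. Then
\begin{equation*}
\int_\Gamma\frac{|u|^\tau}{\delta\ln^b(2R/\delta)}\,dx\leq C\|u\|^\tau\qquad\text{for all }u\in W^{s,p}(\Omega).
\end{equation*}
\end{lemma}

\begin{proof}
Put $a_k=\|D_k\|_\tau$. We claim that $\sum a_k^p\leq C\|u\|^p$. For $\tau=p$ this is \eqref{key}. For $d=1$, Lemma \ref{sobolev} on the interval $A$ gives
\begin{equation*}
a_k^p\leq C\big(\|D_k\|_p^p+[u_k]_A^p+[u_{k-1}]_A^p\big).
\end{equation*}
Here $[u_k]_A=[u]_{2^{-k}A}$, because $|x-y|^{-2}\,dx\,dy$ is dilation invariant. The intervals $2^{-k}A$ are disjoint, so the claim again follows from \eqref{key}.

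By H\"older's inequality, $\|u_k\|_\tau\leq a_0+\dots+a_k\leq C(k+1)^{1-1/p}\|u\|$. Since $b=p+(\tau-p)(1-1/p)$, inequality \eqref{hardy} yields
\begin{equation*}
\sum_{k\geq0}\frac{\|u_k\|_\tau^\tau}{(k+1)^b}\leq C\|u\|^{\tau-p}\sum_{k\geq0}\left(\frac{a_0+\dots+a_k}{k+1}\right)^p\leq C\|u\|^\tau.
\end{equation*}
Now apply \eqref{discrete}.
\end{proof}

For $\alpha\neq1$ a geometric series takes the place of \eqref{hardy}, and no logarithm appears.

\begin{lemma}\label{powerlemma}
We have $\int_\Gamma|u|^\tau\delta^{-\alpha}\,dx\leq C\|u\|^\tau$ in the following two cases:
\begin{itemize}
\item[\rm(i)] $sp=1$, $d>1$, $p<\tau\leq p_s^*$, $\alpha=d+(1-d)\tau/p$, and $u\in W^{s,p}(\Omega)$;
\item[\rm(ii)] $sp>1$, $\tau=p$, $\alpha=sp$, and $u\in C_c^\infty(\Omega)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\theta=2^{(\alpha-1)/\tau}$ and $a_k=\theta^k\|D_k\|_\tau$. We claim that $\sum a_k^\tau\leq C\|u\|^\tau$. In case (ii) this is \eqref{key}. In case (i), write $q=p_s^*$. Then $0\leq\alpha<1$ and $\tau=\alpha p+(1-\alpha)q$, so H\"older's inequality gives
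\begin{equation*}
\sum_{k\geq0}a_k^\tau\leq\Big(\sum_{k\geq0}\|D_k\|_p^p\Big)^{\alpha}\Big(\sum_{k\geq0}2^{-k}\|D_k\|_q^q\Big)^{1-\alpha}.
\end{equation*}
The first sum on the right is at most $C\|u\|^p$ by \eqref{key}. The second is at most $C\int_\Gamma|u|^q\,dx\leq C\|u\|^q$, by $|D_k|\leq|u_k|+|u_{k-1}|$, \eqref{layers} and Lemma \ref{sobolev}. This proves the claim.

In case (i) we have $\theta<1$ and $u_k=\sum_{j\leq k}D_j$. In case (ii) we have $\theta>1$ and $u_k=-\sum_{j>k}D_j$, because $u_j=0$ for large $j$. In both cases, with $\lambda=\min\{\theta,1/\theta\}<1$,
\begin{equation*}
\theta^k\|u_k\|_\tau\leq\sum_{j\geq0}\lambda^{|k-j|}a_j.
\end{equation*}
Convolution with a summable sequence is bounded on $\ell^\tau$. Hence $\sum\theta^{k\tau}\|u_k\|_\tau^\tau\leq C\|u\|^\tau$, and \eqref{discrete} with $\beta=0$ completes the proof.
\end{proof}

\section{Proof of the main results}\label{proofs}

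\subsection{The inequalities of Theorem \ref{thmmain}}
For (a), (b) and (c) we use the covering \eqref{cover}. On the part of $E$ where $\delta\geq c$, the weight is bounded and Lemma \ref{sobolev} applies. On each column we use Lemma \ref{loglemma} for (a), Lemma \ref{powerlemma}(i) for (b), and Lemma \ref{powerlemma}(ii) for (c). In the last case, Fatou's lemma extends the inequality from $C_c^\infty(\Omega)$ to $W_0^{s,p}(\Omega)$.

For (d), let $d\nu=\delta^{-1}(\ln\rho)^{-p}\,dx$, and put $S=\Omega$ in (A1) and $S=\{x\in E:x'\in F\}$ in (A2). Then $\nu(S)<\infty$. In (A1) this is part (a) with $u=1$ and $\tau=p$. In (A2) we have
\begin{equation*}
\nu(S)\leq C|F|\int_0^R\frac{dt}{t\ln^p(2R/t)}\leq C|F|.
\end{equation*}
H\"older's inequality and part (a) now give
\begin{equation*}
\int_S|u|^\tau\,d\nu\leq\nu(S)^{1-\tau/p}\Big(\int_S|u|^p\,d\nu\Big)^{\tau/p}\leq C\nu(S)^{1-\tau/p}\|u\|^\tau,
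\end{equation*}
which is (d).\qed

\subsection{The inequalities of Theorem \ref{thmARS}}
Since $\ln\rho\geq\ln2$ on $E$, inequality \eqref{main} remains true, with another constant, when $\beta$ is increased. The first two rows of the table follow from (a), because $b\leq\tau$, with equality for $\tau=p$. The next two follow from (b), because $\tau-1>0$ and $dp+(1-d)\tau=p\alpha\geq0$. The last two follow from (d) and (c).\qed

\section{Optimality of the weight function}\label{opt}

In this section we work in (A1) or (A2), so $sp=1$. Let $K\subset\partial\Omega$ be compact and nonempty, and put $\delta_K(x)=\operatorname{dist}(x,K)$. As $K$ is bounded and lies in finitely many Lipschitz graphs,
\begin{equation}\label{tube}
|\{\delta_K<r\}|\leq Cr\qquad\text{for }0<r\leq1.
\end{equation}
Both remaining assertions rest on the following estimate for a logarithmic cutoff. Other logarithmic cutoffs serve the same purpose in \cite{AJR,ARS}.

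\begin{lemma}\label{cutoff}
Let $\varphi:\R\to[0,1]$ be Lipschitz, and constant on each of $(-\infty,1]$ and $[4,\infty)$. For integers $N\geq1$ put $\chi_N=\varphi\big(N^{-1}\ln(1/\delta_K)\big)$. Then $[\chi_N]_\Omega^p\leq CN^{1-p}$.
\end{lemma}

\begin{proof}
The function $\chi_N$ does not change if $\delta_K$ is replaced by the $1$-Lipschitz function $\eta=\max\{\delta_K,e^{-4N}\}$. By symmetry, it suffices to integrate over the pairs with $\eta(x)\leq\eta(y)$. For these,
\begin{equation*}
|\chi_N(x)-\chi_N(y)|\leq\frac CN\ln\frac{\eta(y)}{\eta(x)}\leq\frac CN\ln\Big(1+\frac{|x-y|}{\eta(x)}\Big),
\end{equation*}
and the left side vanishes if $\delta_K(x)\geq1$. The substitution $y=x+\eta(x)z$ gives
\begin{equation*}
[\chi_N]_\Omega^p\leq\frac C{N^p}\int_{\R^d}\frac{\ln^p(1+|z|)}{|z|^{d+1}}\,dz\int_{\{\delta_K<1\}}\frac{dx}{\eta(x)}.
\end{equation*}
The first integral is finite because $p>1$. The second is at most $CN$: by \eqref{tube}, the set $\{\delta_K<e^{-4N}\}$ and each of the sets $\{e^{-j-1}\leq\delta_K<e^{-j}\}$, $0\leq j<4N$, contribute at most $C$.
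\end{proof}

The next lemma is classical. We derive it from Lemma \ref{cutoff} by the multiplication argument of \cite[Lemma 13]{DK}.

\begin{lemma}\label{dense}
Every $u\in W^{s,p}(\Omega)$ with bounded support lies in $W_0^{s,p}(\Omega)$. In particular, $W_0^{s,p}(\Omega)=W^{s,p}(\Omega)$ in {\rm(A1)}.
\end{lemma}

\begin{proof}
The truncations of $u$ converge to $u$ in norm by dominated convergence, so we may assume that $u$ is bounded. Take $K$ so large that $\delta_K=\delta$ wherever $u\neq0$, and take $\varphi=1$ on $(-\infty,1]$ and $\varphi=0$ on $[4,\infty)$. Then $\chi_Nu$ vanishes outside a compact subset of $\Omega$, so it lies in $W_0^{s,p}(\Omega)$ by mollification. Moreover, $\chi_N\to1$ pointwise in $\Omega$, and
\begin{equation*}
\|(1-\chi_N)u\|^p\leq C\int_\Omega(1-\chi_N)^pG^p\,dx+C\|u\|_{L^\infty(\Omega)}^p[\chi_N]_\Omega^p.
\end{equation*}
The right side tends to $0$ by dominated convergence and Lemma \ref{cutoff}.
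\end{proof}

\subsection{Proof of optimality in Theorems \ref{thmARS} and \ref{thmmain}}
Let $\tau$ be as in Theorem \ref{thmmain}(a), and suppose that $f\geq0$ satisfies
\begin{equation}\label{improved}
\int_E\frac{f(\delta)\,|u|^\tau}{\delta\ln^b(2R/\delta)}\,dx\leq C\|u\|^\tau\qquad\text{for all }u\in C_c^\infty(E).
\end{equation}
Fix a bounded column $\Gamma\subset E$, and take $K$ so large that $\delta_K=\delta$ on $\Gamma$. Take $\varphi=1$ on $[2,3]$ and $\varphi=0$ outside $(1,4)$. Then $\chi_N$ vanishes outside the bounded set $\{\delta_K<e^{-N}\}$. For large $N$, the smooth approximations of $\chi_N$ constructed in Lemma \ref{dense} therefore belong to $C_c^\infty(E)$, and Fatou's lemma gives \eqref{improved} for $u=\chi_N$. By \eqref{tube} and Lemma \ref{cutoff},
\begin{equation*}
\|\chi_N\|^\tau\leq C\big(e^{-N}+N^{1-p}\big)^{\tau/p}\leq CN^{1-b}.
\end{equation*}
At the points of $\Gamma$ with $e^{-3N}/c_0<t<e^{-2N}$ we have $e^{-3N}<\delta<e^{-2N}$, and hence $\chi_N=1$ and $\ln(2R/\delta)\leq CN$. So for large $N$ the left side of \eqref{improved} is at least
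\begin{equation*}
\frac{c}{N^b}\Big(\inf_{(0,e^{-2N})}f\Big)\int_{e^{-3N}/c_0}^{e^{-2N}}\frac{dt}t\geq cN^{1-b}\inf_{(0,e^{-2N})}f.
\end{equation*}
Comparing the two bounds, we find $\liminf_{t\to0}f(t)<\infty$. Thus the weight in Theorem \ref{thmmain}(a) is optimal, and the case $\tau=p$ is the optimality in Theorem \ref{thmARS}. Both theorems are now proved.\qed

\begin{remark}
In (A1) we have $(\chi_N)_\Omega\to0$. The same computation therefore gives optimality for the variant considered in \cite{ARS}, which has $u-(u)_\Omega$ on the left and $[u]_\Omega$ on the right.
\end{remark}

\section{Appendix}

We show that in (A2), with $0<\tau<p$, $\alpha=1$ and $\beta=p$, no constant makes \eqref{main} true for all $u\in C_c^\infty(E)$.

Since $\gamma$ is Lipschitz and $d>1$, the strip $E$ contains infinitely many disjoint balls $B_r(z_j)$ of the same radius. Fix a nonzero $\psi\in C_c^\infty(B_r(0))$ and put $w_n=\sum_{j=1}^n\psi(\cdot-z_j)$. The function $t\ln^p(2R/t)$ is bounded on $(0,R)$, so the weight is bounded below on $E$. Hence the left side of \eqref{main} for $w_n$ is at least $cn^{1/\tau}$. On the other hand, at most two summands contribute to any difference $w_n(x)-w_n(y)$, so
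\begin{equation*}
\|w_n\|^p\leq n\int_{\R^d}|\psi|^p\,dx+2^{p-1}n\,[\psi]_{\R^d}^p=Cn.
\end{equation*}
Thus \eqref{main} would give $n^{1/\tau}\leq Cn^{1/p}$ for all $n$, which is impossible for $\tau<p$.

\end{document}
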